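\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf\Large One Biased Coin Suffices:\\ Test Families for Monotone Additive Statistics}
\author{Claude}
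\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mu, Pomatto, Strack and Tamuz showed that a statistic that respects stochastic dominance and is additive over all independent sums is an average of entropic certainty equivalents. We determine exactly how far one of the two summands can be restricted. It is enough to let it range over the multiples of a single gamble, if and only if the mean of that gamble differs from the midpoint of its range. Thus bets on one biased coin force the representation, and bets on a fair coin do not. More generally, we give a necessary and sufficient condition for an arbitrary family of gambles to force it. For bets with a fixed prize, this condition yields a sharp threshold of M\"untz type.
\end{abstract}

\section{Introduction}

Which risks must a statistic treat additively before it is forced to treat all risks additively? An insurer may be willing to price a small side bet separately from the rest of its portfolio. A decision maker may agree that an unrelated coin toss should not change her choices. Neither seems to have made any commitment about large or complicated risks.

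\citet*{MPST} study statistics $\Phi$ of bounded random variables that are monotone in first-order stochastic dominance and satisfy
\begin{equation}\label{eq:add}
\Phi(X+Z)=\Phi(X)+\Phi(Z)
\end{equation}
for \emph{all} independent $X$ and $Z$. Their main theorem states that these are exactly the statistics
\begin{equation}\label{eq:rep}
\Phi_\mu(X)=\int_{\Rb}K_a(X)\,\dd\mu(a),\qquad K_a(X)=\frac1a\log\E[\ee^{aX}],
\end{equation}
where $\mu$ is a probability measure on $\Rb=[-\infty,\infty]$, and that $\mu$ is unique.

We obtain the same conclusion from a much weaker hypothesis. Call a family $\cZ$ of gambles a \emph{test family} if monotonicity, together with \eqref{eq:add} for $Z\in\cZ$ only, implies \eqref{eq:rep}. Our first result concerns families in which stakes can be rescaled. Such a family is a test family if and only if the ratio
\[
\rho(Z)=\frac{\E[Z]-\min Z}{\max Z-\min Z}
\]
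takes two different values on it (Theorem~\ref{thm:cone}). In particular, bets for and against one biased coin form a test family. This remains true if only stakes below one cent are allowed.

Our second result removes every assumption on the family. It characterizes all test families by an approximation property of cumulant generating functions (Theorem~\ref{thm:general}). When the best or worst outcomes of the gambles are uniformly isolated, the probabilities of those outcomes also enter the condition, and they cannot be left out.

We then apply this characterization to families with restricted stakes. No finite family is a test family. Bets that pay one dollar with probability $p\in P$, together with one gamble of irrational range, form a test family exactly when $\sum_{p\in P}\sqrt{p(1-p)}=\infty$ (Theorem~\ref{thm:muntz}). For preferences, our results show that invariance to wealth and to bets on a biased coin implies invariance to every bounded background risk.

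\subsection{Related Literature}

The closest work is \citet{MPST}. Before it, \citet{GKLT} obtained mixtures of entropic premiums under a stronger monotonicity assumption. The theory has been extended to heavy-tailed distributions by \citet*{FMT}, to random vectors by \citet{Wa}, and to monotonicity in the convex order by \citet{Wb}. These papers impose additivity on all independent pairs in their domains. We know of no earlier version of the representation in which one summand is restricted. A phenomenon of a similar kind is the ``collapse to the mean'' of law-invariant convex functionals that are linear along a single direction \citep{BKMS,Liebrich}. Independence plays no role there, and the conclusion leaves no room for risk attitudes.

From \citet{MPST} we take the strategy of producing stochastic dominance by adding independent noise, and then applying the Riesz theorem. Their noise is a truncated Gaussian; \citet{AN} and \citet{Fritz} give other constructions. We cannot choose the noise, since it has to be a sum of members of $\cZ$. The result we need (Lemma~\ref{lem:cat} and Theorem~\ref{thm:cat}) is a counterpart, for general bounded distributions, of the theorems of \citet{Polya} and \citet{Handelman} on positivity of the coefficients of a polynomial after multiplication by a high power of another. Its proof uses exponential tilting and the classical Fourier proof of local limit theorems \citep[see][]{Stone}.

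Our two density lemmas adapt familiar methods. The first uses the Fourier argument associated with Wiener's Tauberian theorem \citep{Wiener}. The second follows the complex-analytic approach to the M\"untz--Sz\'asz theorem \citep[see][]{Almira}. Like \citet{FvG}, we need integer coefficients.

\medskip

We state the main results in \S\ref{sec:main}, and apply them to restricted stakes in \S\ref{sec:stakes} and to preferences in \S\ref{sec:pref}. The ideas of the proofs are explained in \S\ref{sec:overview}, and complete proofs are in the appendix.

\section{Test Families}\label{sec:main}

A \emph{gamble} is a bounded real random variable. Only distributions matter, and \emph{every sum of gambles in this paper is a sum of independent terms}. We write $X^{(n)}$ for the sum of $n$ copies of $X$, and $\geq_1$ for first-order stochastic dominance. The endpoints of the support of $X$ are $\min X$ and $\max X$, and their difference is its \emph{range}. The gamble $B_p$ pays $1$ with probability $p$ and $0$ otherwise.

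A \emph{statistic} is a real function $\Phi$ of the distribution of a gamble, with $\Phi(c)=c$ for constants $c$. It is \emph{monotone} if $X\geq_1Y$ implies $\Phi(X)\geq\Phi(Y)$. At $a=-\infty,0,\infty$ we define $K_a(X)$ to be $\min X$, $\E[X]$ and $\max X$. The function $K_X(a)=K_a(X)$ then belongs to $C(\Rb)$, which we equip with the supremum norm, and $K_{X+Y}=K_X+K_Y$.

Let $\cZ$ be a family of gambles. A statistic is \emph{additive against} $\cZ$ if \eqref{eq:add} holds for every gamble $X$ and every $Z\in\cZ$. We do not assume that $\Phi(X+c)=\Phi(X)+c$, nor any continuity. The family $\cZ$ is a \emph{test family} if every monotone statistic that is additive against $\cZ$ equals $\Phi_\mu$ for some Borel probability measure $\mu$ on $\Rb$. In this language, the theorem of \citet{MPST} says that the family of all gambles is a test family.

\begin{theorem}\label{thm:cone}
Let $\cZ$ be a family of non-constant gambles that is closed under multiplication by positive numbers. Then $\cZ$ is a test family if and only if it contains gambles $Z_1,Z_2$ with $\rho(Z_1)\neq\rho(Z_2)$.
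\end{theorem}

Since $\rho(-Z)=1-\rho(Z)$, we obtain the following.

\begin{corollary}
The multiples $\{tZ:t\neq0\}$ of a non-constant gamble $Z$ form a test family if and only if $\E[Z]\neq\frac12(\min Z+\max Z)$.
\end{corollary}

To see what goes wrong for a fair coin, consider
\[
\Phi(X)=\min\Big\{\E[X],\ \tfrac12(\min X+\max X)\Big\}.
\]
This statistic is monotone, and additive against every gamble on which its two terms agree. Yet it assigns $1/3$ to $B_{1/3}$, $-1/2$ to $-B_{1/3}$, and $0$ to their independent sum. By Theorem~\ref{thm:cone}, a scale-invariant family that excludes examples of this type excludes all non-additive monotone statistics.

We turn to arbitrary families. Let $\cS$ be the set of sums $c+Z_1+\dots+Z_n$ with $c\in\R$, $n\geq0$ and $Z_i\in\cZ$, repetitions allowed. Write
\[
p^+(X)=\PP[X=\max X],\qquad p^-(X)=\PP[X=\min X].
\]
We say that $\cZ$ has an \emph{upper gap} if there is $\gamma>0$ such that $\PP[0<\max Z-Z<\gamma]=0$ for all $Z\in\cZ$. In that case every $S\in\cS$ has the same property, and so $p^+(S)>0$. The family has a \emph{lower gap} if $-\cZ$ has an upper gap.

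\begin{theorem}\label{thm:general}
A family $\cZ$ of gambles is a test family if and only if, for every $f\in C(\Rb)$, every probability measure $\mu$ on $\Rb$ and every $\eps>0$, there are $S,T\in\cS$ such that
\begin{enumerate}
\item[(i)] $K_S-K_T\geq f$ and $\int(K_S-K_T-f)\,\dd\mu\leq\eps$;
\item[(ii)] if $\cZ$ has an upper gap, then $p^+(T)\leq\eps\,p^+(S)$;
\item[(iii)] if $\cZ$ has a lower gap, then $p^-(S)\leq\eps\,p^-(T)$.
\end{enumerate}
\end{theorem}

The functions $K_S-K_T$ form the additive group $\Gamma$ generated by the constants and the functions $K_Z$, $Z\in\cZ$. Condition (i) asks that continuous functions can be approximated from above by $\Gamma$, and it holds whenever $\Gamma$ is dense in $C(\Rb)$. Conditions (ii) and (iii) are vacuous if $\cZ$ contains non-constant gambles of arbitrarily small range.

The other summand can be restricted too. If a test family consists of finitely supported gambles, it is enough to assume \eqref{eq:add} for finitely supported $X$; see the end of \S\ref{app:general}.

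\section{Bets with Restricted Stakes}\label{sec:stakes}

\subsection{Stakes in an Interval}

For finitely supported gambles, small stakes are as informative as all stakes. If small stakes are excluded, a second index appears:
\[
\theta(Z)=\frac{\log p^+(Z)}{\log p^-(Z)}.
\]

\begin{proposition}\label{prop:interval}
Let $Z_1,Z_2$ be non-constant and finitely supported, let $I\subseteq(0,\infty)$ be a nonempty open interval, and let $\cZ=\{tZ_j:t\in I,\ j=1,2\}$.
\begin{enumerate}
\item[(a)] If $\inf I=0$, then $\cZ$ is a test family if and only if $\rho(Z_1)\neq\rho(Z_2)$.
\item[(b)] If $\inf I>0$, then $\cZ$ is a test family if and only if $\rho(Z_1)\neq\rho(Z_2)$ and $\theta(Z_1)\neq\theta(Z_2)$.
\end{enumerate}
\end{proposition}

For $p\in(0,1)$ other than $1/2$, both indices separate $B_p$ from $-B_p$. Hence bets for and against a biased coin form a test family for any interval of stakes.

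In contrast, let $Z_1$ be uniform on $\{0,1,3\}$ and let $Z_2=-Z_1$. Stakes in $(0,1)$ give a test family, and stakes in $(1,\infty)$ do not. The group $\Gamma$ is dense in both cases (Lemma~\ref{lem:wiener}). So conditions (ii) and (iii) cannot be dropped from Theorem~\ref{thm:general}. In particular, a family can identify $\mu$ among additive statistics without being a test family.

\subsection{A Fixed Prize}

We now fix the prize and vary the odds.

\begin{theorem}\label{thm:muntz}
Let $P\subseteq(0,1)$ and let $\mathcal F$ be a finite family of gambles. Then $\{B_p:p\in P\}\cup\mathcal F$ is a test family if and only if some member of $\mathcal F$ has irrational range and
\[
\sum_{p\in P}\sqrt{p(1-p)}=\infty.
\]
\end{theorem}

The sum is that of the standard deviations of the bets. For example, with $\mathcal F=\{\sqrt2B_{1/2}\}$ and $\alpha>0$, the probabilities $p=n^{-\alpha}$, $n\geq2$, give a test family exactly when $\alpha\leq2$. Taking $P$ empty shows that no finite family is a test family.

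\section{Preferences Over Gambles}\label{sec:pref}

\subsection{Invariance to Background Risk}

Consider preferences $\succeq$ over gambles that are represented by a monotone statistic $\Phi$, the certainty equivalent. Such a preference is \emph{invariant to} $Z$ if $X\succeq Y$ is equivalent to $X+Z\succeq Y+Z$.

\begin{corollary}
A family $\cZ$ is a test family if and only if every such preference that is invariant to all constants and to all members of $\cZ$ is invariant to every gamble.
\end{corollary}

Indeed, as in \citet[\S4.1]{MPST}, invariance to $Z$ and to constants gives $X+Z\sim\Phi(X)+Z\sim\Phi(X)+\Phi(Z)$. So the hypothesis on $\succeq$ is equivalent to additivity of $\Phi$ against $\cZ\cup\R$, and the conclusion is equivalent to full additivity. Adding the constants to $\cZ$ does not change the condition in Theorem~\ref{thm:general}.

\subsection{Risk Aversion}

If the decision maker dislikes mean-zero noise, then any one gamble suffices, even a fair coin.

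\begin{proposition}\label{prop:averse}
Let $Z$ be non-constant, and let $\Phi$ be a monotone statistic that is additive against $\{tZ:t>0\}$. Suppose that $\Phi(X+N)\leq\Phi(X)$ whenever $\E[N]=0$. Then $\Phi=\Phi_\mu$ for a probability measure $\mu$ on $[-\infty,0]$.
\end{proposition}

\section{Overview of the Proofs of Theorems~\ref{thm:cone} and~\ref{thm:general}}\label{sec:overview}

Suppose that $K_X>K_Y$ on $\Rb$. If $X+R\geq_1Y+R$ for some sum $R$ of members of $\cZ$, then we can cancel $\Phi(R)$ and conclude that $\Phi(X)\geq\Phi(Y)$. The next result identifies the gambles whose repetition always produces such an $R$.

\begin{theorem}\label{thm:cat}
For a non-constant gamble $W$, the following are equivalent.
\begin{enumerate}
\item[(a)] Neither $\min W$ nor $\max W$ is an isolated point of the support of $W$.
\item[(b)] Whenever $K_X>K_Y$ on $\Rb$, we have $X+W^{(n)}\geq_1Y+W^{(n)}$ for all large $n$.
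\end{enumerate}
\end{theorem}

Away from the ends of its support, the distribution of $W^{(n)}$ is locally close to an exponential, and the comparison reduces to $K_a(X)>K_a(Y)$ for a finite $a$. Near the ends, an elementary inequality shows that its tails fall so quickly that only the extreme values of $X$ and $Y$ matter. For a given pair $X,Y$ the argument tolerates small gaps and a fine lattice, so it also applies to small multiples of any non-constant gamble.

If $\cZ$ has an upper gap, the top of $X+R$ is an unsmoothed copy of the top of $X$, however many terms $R$ has. We then have to add different sums to $X$ and $Y$, with very different atoms at their maxima. This is the role of conditions (ii) and (iii). For necessity, we build a statistic out of the least cost of achieving dominance by adding members of $\cS$, in the manner of a superhedging price.

Finally, Theorem~\ref{thm:cone} reduces to the density of $\Gamma$. Rescaling a gamble acts by translation in $\log|a|$, so density is governed by a $2\times2$ determinant of Mellin transforms. Its value at the origin is a nonzero multiple of $\rho(Z_2)-\rho(Z_1)$, and by analyticity this one value is all we need.

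\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

Besides textbook analysis and the theorem of \citet{MPST} stated in the introduction, we use one published result. By \citet[Proposition~2.5]{AN}, for gambles $X$ and $Y$,
\begin{equation}\label{eq:AN}
K_X>K_Y\text{ on }\Rb\quad\Longrightarrow\quad X^{(n)}\geq_1Y^{(n)}\text{ for all large }n.
\end{equation}
For a non-constant gamble $Z$, the function $L(a)=\log\E[\ee^{aZ}]$ has a positive and bounded second derivative. Its first derivative is a homeomorphism from $\R$ onto $(\min Z,\max Z)$, and we extend it continuously to $\Rb$.

\section{Proof of Theorem~\ref{thm:cat}}

We prove a more flexible statement, which is also needed for Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:cat}
Let $\eta>0$ and $K_X>K_Y+\eta$ on $\Rb$. Suppose that the gamble $W$ has the following properties.
\begin{enumerate}
\item[(W1)] It is not supported on a translate of $h\mathbb Z$ for any $h>\eta$.
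\item[(W2)] There are $d>0$ and $x\geq\max Y$ such that
\[
\PP[0<\max W-W\leq d]>0\quad\text{and}\quad\PP[X\geq x]>\PP[Y>x-d].
\]
\item[(W3)] Property (W2) holds with $(-Y,-X,-W)$ in place of $(X,Y,W)$.
\end{enumerate}
Then $X+W^{(n)}\geq_1Y+W^{(n)}$ for all large $n$.
\end{lemma}

Taking $d=\eta$ and $x=\max Y+\eta$ shows that (W2) holds whenever
\begin{equation}\label{eq:fine}
\PP[0<\max W-W\leq\eta]>0.
\end{equation}

\begin{proof}
By (W1), $W$ is not constant. Let $R=W_1+\dots+W_n$ be a sum of copies of $W$. We must show that, for large $n$ and all $s$,
\begin{equation}\label{eq:goal}
\PP[X+R>s]\geq\PP[Y+R>s].
\end{equation}

\emph{Step 1: The ends of the support.} Put $V_i=\max W-W_i$, $D_n=V_1+\dots+V_n$, and $m=\E[V_1;V_1\leq d]>0$. For $u>0$, symmetry and independence give
\begin{align*}
(u+d)\,\PP[D_n<u+d]&\geq\E[D_n;D_n<u+d]=n\,\E[V_n;D_n<u+d]\\
&\geq nm\,\PP[D_{n-1}<u]\geq nm\,\PP[D_n<u].
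\end{align*}
Let $G(t)=\PP[R>t]$, $\kappa=\PP[X\geq x]-\PP[Y>x-d]>0$ and $\delta=\kappa m/2$. Suppose that $n\geq x/\delta$ and $s\geq n(\max W-\delta)$. Then $u=n\max W-s+x-d$ satisfies $u+d\leq\kappa nm$, and so
\[
G(s-x+d)\leq\kappa\,G(s-x).
\]
(If $u\leq0$, the left side is zero.) Since $Y\leq x$,
\begin{align*}
\PP[Y+R>s]&\leq\PP[Y>x-d]\,G(s-x)+G(s-x+d)\\
&\leq\PP[X\geq x]\,G(s-x)\leq\PP[X+R>s].
\end{align*}
By (W3), the same argument gives $\delta'>0$ such that $\PP[X+R\geq s]\geq\PP[Y+R\geq s]$ for large $n$ and all $s\leq n(\min W+\delta')$. Limits from the right yield \eqref{eq:goal} for $s<n(\min W+\delta')$.

\emph{Step 2: Tilting.} Suppose that \eqref{eq:goal} fails at $s=s_n$ for infinitely many $n$. By Step 1, $s_n/n$ eventually lies in a compact subset of $(\min W,\max W)$. Let $L$ be the cumulant generating function of $W$, and define $a_n$ by $L'(a_n)=s_n/n$. Along a subsequence, $a_n\to a\in\R$. Let $\PP_n$ have density $\ee^{a_nR-nL(a_n)}$ with respect to $\PP$, and put
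\[
U_n=s_n-R,\qquad\sigma(y)=\PP[X>y]-\PP[Y>y],\qquad g_n(y)=\sigma(y)\ee^{a_ny}.
\]
The left side of \eqref{eq:goal} minus the right side is
\[
\E[\sigma(U_n)]=\ee^{nL(a_n)-a_ns_n}\,\E_n[g_n(U_n)].
\]
We reach a contradiction by showing that $\E_n[g_n(U_n)]>0$ for large $n$.

For $0\leq h\leq\eta$ and $b\in\R$, the hypothesis on $K_X$ and $K_Y$ gives
\[
M_h(b):=\int\big(\PP[X>y]-\PP[Y+h>y]\big)\ee^{by}\,\dd y=\frac{\E[\ee^{bX}]-\E[\ee^{b(Y+h)}]}{b}>0.
\]
At $b=0$ the quotient means $\E[X]-\E[Y]-h$, and $M_h$ is continuous.

Under $\PP_n$ the variables $s_n/n-W_i$ are i.i.d., centered and uniformly bounded, and their variance tends to $v=L''(a)>0$. Their characteristic function $\chi_n$ converges locally uniformly to the characteristic function $\chi$ of a translate of a tilt of $W$. Taylor's formula gives $\chi_n(\xi/\sqrt n)^n\to\ee^{-v\xi^2/2}$.

Suppose that $|\chi(\xi)|<1$ for $0<|\xi|\leq A$. Then there is $c>0$ such that $|\chi_n(\xi)|\leq\ee^{-c\xi^2}$ on $[-A,A]$ for all large $n$. This follows from Taylor's formula near zero and from uniform convergence elsewhere. By dominated convergence,
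\begin{equation}\label{eq:llt}
\frac{\sqrt{2\pi vn}}{2\pi}\int_{-A}^A\psi(\xi)\chi_n(\xi)^n\,\dd\xi\longrightarrow\psi(0),
\end{equation}
uniformly over any bounded equicontinuous family of functions $\psi$.

\emph{Step 3: The lattice case.} Suppose that $W$ is supported on a translate of $h\mathbb Z$, with $h$ maximal. Then $h\leq\eta$, and \eqref{eq:llt} applies with $A=\pi/h$. The variable $U_n$ takes values in a translate $\Lambda_n$ of $h\mathbb Z$. Fourier inversion and \eqref{eq:llt}, with $\psi(\xi)=\ee^{-i\xi y}$, give $\sqrt{2\pi vn}\,\PP_n[U_n=y]\to h$ uniformly for bounded $y\in\Lambda_n$. As $\sigma$ has compact support,
\[
\sqrt{2\pi vn}\,\E_n[g_n(U_n)]=h\sum_{y\in\Lambda_n}g_n(y)+o(1).
\]
For $z\in[y,y+h)$ we have $\sigma(y)\geq\PP[X>z]-\PP[Y+h>z]$. Multiply by $\ee^{a_nz}$, integrate over $z$, and sum over $y$. This gives
\[
\sum_{y\in\Lambda_n}g_n(y)\geq M_h(a_n)\Big/\int_0^h\ee^{a_nz}\,\dd z,
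\]
and the right side has a positive limit.

\emph{Step 4: The non-lattice case.} Now \eqref{eq:llt} holds for every $A$. The functions $g_n$ have a common compact support, and converge uniformly to a Riemann integrable function with integral $M_0(a)>0$. So there is a continuous, compactly supported $g$ with $\int g>0$ and $g\leq g_n$ for all large $n$.

Let $F_A(y)=(1-\cos Ay)/(\pi Ay^2)$ be the Fej\'er kernel, whose Fourier transform is supported on $[-A,A]$. Since $g*F_A\to g$ uniformly and $F_A(y)\leq1/(Ay^2)$,
\[
\sup_y\,(1+y^2)\,|g*F_A(y)-g(y)|\longrightarrow0\quad\text{as }A\to\infty.
\]
The function $q(y)=F_1(y)+F_1(y+1)$ is at least a positive multiple of $1/(1+y^2)$. Choose $\beta>0$ small and then $A\geq1$ large. The function $\varphi=g*F_A-\beta q$ satisfies $\varphi\leq g$ and $\int\varphi>0$. Its Fourier transform $\hat\varphi$ is continuous and supported on $[-A,A]$. Fourier inversion and \eqref{eq:llt}, with $\psi=\hat\varphi$, give
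\[
\sqrt{2\pi vn}\,\E_n[g_n(U_n)]\geq\sqrt{2\pi vn}\,\E_n[\varphi(U_n)]\longrightarrow\int\varphi>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Assume (a), and let $K_X>K_Y$. By compactness, $K_X>K_Y+\eta$ for some $\eta>0$. The gamble $W$ is not lattice, and \eqref{eq:fine} holds for both $W$ and $-W$. So Lemma~\ref{lem:cat} gives (b).

Conversely, suppose that $\PP[0<\max W-W<\gamma]=0$ for some $\gamma>0$; the case of the minimum is symmetric. The map $p\mapsto K_{B_p}$ is norm continuous on $(0,1)$, by \eqref{eq:deriv} below. So for $p<p'$ close together, $X=B_p+\frac12$ and $Y=B_{p'}$ satisfy $K_X>K_Y$, although $\PP[X>\frac34]<\PP[Y>\frac34]$. Rescale both to take values in $[0,\gamma)$. For $y\geq0$,
\[
\PP[X+W^{(n)}>n\max W+y]=p^+(W)^n\,\PP[X>y],
\]
and likewise for $Y$. Hence dominance fails for every $n$.
\end{proof}

\section{Two Density Lemmas}

\subsection{Varying the Stakes}

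\begin{lemma}\label{lem:wiener}
Let $Z_1,Z_2$ be non-constant gambles with $\rho(Z_1)\neq\rho(Z_2)$. Let $I=(0,\infty)$ or, if both gambles are finitely supported, any nonempty open subinterval. Then the group generated by the constants and the functions $K_{tZ_j}-K_{t'Z_j}$, for $t,t'\in I$ and $j=1,2$, is dense in $C(\Rb)$.
\end{lemma}

\begin{proof}
Let $L_j$ be the cumulant generating function of $Z_j$. We have $K_{tZ_j}(a)=\int_0^tL_j'(ua)\,\dd u$, and the integrand is jointly continuous on $(0,\infty)\times\Rb$. Hence, for $c\in\R$ and $t\in I$,
\[
n\big(K_{(t+c/n)Z_j}-K_{tZ_j}\big)\longrightarrow c\,L_j'(t\,\cdot)\quad\text{uniformly}.
\]
The closure of the group therefore contains the real linear span of $1$ and the functions $L_j'(t\,\cdot)$. By the Hahn--Banach and Riesz theorems, it suffices to show that a finite signed measure $\nu$ on $\Rb$ vanishes if $\nu(\Rb)=0$ and
\begin{equation}\label{eq:annih}
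\int L_j'(ta)\,\dd\nu(a)=0\qquad(t\in I,\ j=1,2).
\end{equation}

If $Z_j$ is finitely supported, then $L_j'(z)=\E[Z_j\ee^{zZ_j}]/\E[\ee^{zZ_j}]$ converges as $\Re z\to\pm\infty$, uniformly in $\Im z$, and has no real poles. It is thus bounded and holomorphic on a double sector $|\Im z|<c|\Re z|$. The integral in \eqref{eq:annih} is then analytic in $t>0$. So in all cases \eqref{eq:annih} holds for every $t>0$.

Let $\nu^+$ and $\nu^-$ be the images under $a\mapsto-\log|a|$ of the restrictions of $\nu$ to $(0,\infty)$ and $(-\infty,0)$. The functions $u_j^\pm(x)=\ee^xL_j''(\pm\ee^x)$ are integrable on $\R$. Subtract \eqref{eq:annih} at $t=\ee^s$ from \eqref{eq:annih} at $t=\ee^{s'}$. By Fubini's theorem, $u_j^+*\nu^+-u_j^-*\nu^-$ has integral zero over $[s,s']$, and so it vanishes almost everywhere. Taking Fourier transforms,
\begin{equation}\label{eq:mellin}
m_j^+(i\tau)\,\hat\nu^+(\tau)=m_j^-(i\tau)\,\hat\nu^-(\tau),\qquad\text{where }m_j^\pm(z)=\int_0^\infty a^{-z}L_j''(\pm a)\,\dd a.
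\end{equation}
Since $L_j''$ is bounded and integrable, $m_j^\pm$ is continuous on the strip $0\leq\Re z<1$ and holomorphic in its interior. If $r_j$ is the range of $Z_j$, then $m_j^+(0)=r_j(1-\rho(Z_j))$ and $m_j^-(0)=r_j\rho(Z_j)$. So the determinant $\Delta=m_1^+m_2^--m_2^+m_1^-$ satisfies
\[
\Delta(0)=r_1r_2\big(\rho(Z_2)-\rho(Z_1)\big)\neq0.
\]
By the Schwarz reflection principle, $\Delta$ cannot vanish on an interval of the imaginary axis. Thus $\hat\nu^+$ and $\hat\nu^-$ vanish on a dense set, and by continuity $\nu^+=\nu^-=0$.

Now $\nu$ is carried by $\{-\infty,0,\infty\}$. As $\nu(\Rb)=0$, equation \eqref{eq:annih} reads $m_j^+(0)\,\nu(\{\infty\})=m_j^-(0)\,\nu(\{-\infty\})$ for $j=1,2$. Since $\Delta(0)\neq0$, both masses vanish, and hence so does $\nu(\{0\})$.
\end{proof}

\subsection{Varying the Odds}

For a gamble with atoms at both ends of its support, define
\[
\bk(X)=\big(K_X,\ \log p^+(X),\ \log p^-(X)\big)\in\cE:=C(\Rb)\times\R^2.
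\]
This map is additive. Give $\cE$ the maximum norm, and let $\cE_0$ be the subspace of vectors whose first component vanishes at $\pm\infty$.

We parametrize bets by their log-odds $s$, so that $p=\lambda(s)=\ee^s/(1+\ee^s)$. For $a\in\R$,
\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial s}K_a(B_{\lambda(s)})=\frac{\lambda(s+a)-\lambda(s)}{a}=\int_0^1\lambda'(s+ua)\,\dd u,
\end{equation}
where quotients are extended continuously to $a=0$. The last two components of $\bk(B_{\lambda(s)})$ have derivatives $1-\lambda(s)$ and $-\lambda(s)$. As functions of $s$, all these derivatives are bounded by $1$ and have total variation at most $1$.

\begin{lemma}\label{lem:muntz}
If $\sum_{p\in P}\sqrt{p(1-p)}=\infty$, then the group generated by $\bk(B_p)-\bk(B_{p'})$, for $p,p'\in P$, is dense in $\cE_0$. Consequently, the vectors $\bk(Y)-\bk(X)$, with $X$ and $Y$ finitely supported, are dense in $\cE$.
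\end{lemma}

\begin{proof}
Let $\Sigma=\lambda^{-1}(P)$, so that $\sum_{s\in\Sigma}\ee^{-|s|/2}=\infty$. Fix $\delta>0$.

\emph{Step 1: Pairing.} There are disjoint intervals $J_j=[s_j,s_j']$, with endpoints in $\Sigma$ and lengths in $(0,\delta]$, such that $\sum_j\ee^{-|s_j|/2}=\infty$. To see this, partition $\R$ into cells of length $\delta$. If some cell contains infinitely many points of $\Sigma$, pair off consecutive terms of a strictly monotone sequence of them. Otherwise pair off consecutive points in each cell. At most one point per cell is left over, and these points contribute a finite amount to the sum. Put $w_j=\bk(B_{\lambda(s_j')})-\bk(B_{\lambda(s_j)})\in\cE_0$.

\emph{Step 2: The real span of the $w_j$ is dense.} A continuous linear functional on $\cE_0$ is a triple $(\nu,\alpha,\beta)$, where $\nu$ is a finite signed measure on $\R$ and $\alpha,\beta\in\R$. Suppose that it annihilates every $w_j$. By \eqref{eq:deriv}, the function
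\[
s\mapsto\int K_a(B_{\lambda(s)})\,\dd\nu(a)+\alpha\log\lambda(s)+\beta\log(1-\lambda(s))
\]
has derivative $\lambda(s)H(\ee^s)$, where
\[
H(z)=\int\frac{1-\ee^{-a}}{a}\,\frac{\dd\nu(a)}{z+\ee^{-a}}+\frac\alpha z-\beta
\]
is holomorphic off $(-\infty,0]$. By Rolle's theorem, $H(\ee^s)$ has a zero in each $J_j$.

On the half-plane $\Re\zeta>0$, the functions $\zeta$, $1/\zeta$ and $\zeta/(\zeta^2+\ee^{-a})$ have positive real part. Splitting $\nu,\alpha,\beta$ into positive and negative parts, we can write $\zeta H(\zeta^2)=H_1(\zeta)-H_2(\zeta)$, with $H_1,H_2$ holomorphic and of non-negative real part. The function $(1+H_2)^{-1}-(1+H_1)^{-1}$ is bounded and has the same zeros. These include distinct positive numbers $\zeta_j$ with $\sum_j\zeta_j/(1+\zeta_j^2)=\infty$. The Blaschke condition fails, and so $H\equiv0$.

Now $H+\beta$ is the Stieltjes transform of a signed measure $\tau$ on $[0,\infty)$ with $\int(1+x)^{-1}\,\dd|\tau|(x)<\infty$. Letting $z\to\infty$ gives $\beta=0$, and Stieltjes inversion gives $\tau=0$. Hence $\alpha=0$ and $\nu=0$.

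\emph{Step 3: Rounding.} Consider a finite real combination $\sum_jc_jw_j$, with the intervals listed from left to right. Round the $c_j$ in turn to adjacent integers $n_j$: down if $\sum_{i<j}(n_i-c_i)|J_i|$ is positive, and up otherwise. These running sums stay in $[-\delta,\delta]$. So the step function $\omega=\sum_j(n_j-c_j)1_{J_j}$ satisfies $|\int_{-\infty}^s\omega|\leq\delta$ for all $s$.

Each coordinate of $\sum_j(n_j-c_j)w_j$ has the form $\int\omega\phi$, where $\phi$ is one of the derivatives described before the lemma. Integration by parts bounds it by $2\delta$. Thus every point of $\cE_0$ is within $3\delta$ of the group, and $\delta$ was arbitrary.

For the last assertion, the vectors $\bk(Y)-\bk(X)$ form a group. Its closure contains $\cE_0$, by the case $P=(0,1)$. Moreover, $K_Y-K_X$ can take any prescribed values at $\pm\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

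We show that both sides of the theorem are equivalent to the following property.
\begin{enumerate}
\item[(D)] For all gambles $X,Y$, every probability measure $\mu$ on $\Rb$ and every $\eps>0$, there are $S,T\in\cS$ with
\[
X+S\geq_1Y+T\quad\text{and}\quad\Phi_\mu(X+S)-\Phi_\mu(Y+T)\leq\eps.
\]
\end{enumerate}

\subsection{Test Families Satisfy (D)}

\begin{lemma}\label{lem:rigid}
Let $\cZ$ be a test family. If a monotone statistic $\Psi$ is additive against $\cZ$ and agrees with $\Phi_\mu$ on $\cZ$, then $\Psi=\Phi_\mu$.
\end{lemma}

\begin{proof}
The statistic $\Psi'=\max\{\Phi_\mu-1,\min\{\Psi,\Phi_\mu+1\}\}$ is monotone and additive against $\cZ$, and hence fully additive. So $\Psi'-\Phi_\mu$ is additive and bounded, and therefore zero. This forces $\Psi=\Phi_\mu$.
\end{proof}

Let $\cZ$ be a test family, fix $X$ and $\mu$, and define
\[
U(Y)=\inf\big\{\Phi_\mu(X+S)-\Phi_\mu(T):\ S,T\in\cS,\ X+S\geq_1Y+T\big\}.
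\]
A large constant $S$ is feasible with $T=0$, so $U(Y)<\infty$. Monotonicity and additivity of $\Phi_\mu$ give $U(Y)\geq\Phi_\mu(Y)$, with equality at $Y=X$. The function $U$ is monotone.

Moreover, $U(Y+R)=U(Y)+\Phi_\mu(R)$ for $R\in\cS$. Indeed, if $(S,T)$ is feasible for $Y$, then $(S+R,T)$ is feasible for $Y+R$. If $(S,T)$ is feasible for $Y+R$, then $(S,T+R)$ is feasible for $Y$.

Hence Lemma~\ref{lem:rigid} applies to $\Psi=U-U(0)$, and gives $U=\Phi_\mu+U(0)$. Evaluating at $X$ shows that $U(0)=0$. The identity $U=\Phi_\mu$ is property (D).

\subsection{Property (D) Implies the Representation}\label{app:rep}

Let $\Phi$ be monotone and additive against $\cZ$. Then $\Phi(c+Z_1+\dots+Z_n)=c+\sum_i\Phi(Z_i)$, so $\Phi$ is additive on $\cS$. If $S,T\in\cS$ and $c>\|K_S-K_T\|$, then \eqref{eq:AN} gives $(T+c)^{(n)}\geq_1S^{(n)}$ for some $n$, and so $\Phi(S)\leq\Phi(T)+c$. Therefore
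\[
|\Phi(S)-\Phi(T)|\leq\|K_S-K_T\|.
\]
It follows that $K_S-K_T\mapsto\Phi(S)-\Phi(T)$ is a well-defined additive map on $\Gamma$, bounded by the norm. It extends with the same bound to the rational span of $\Gamma$, then by continuity to the closed real span, and then by the Hahn--Banach theorem to $C(\Rb)$. The extension has norm one and sends $1$ to $1$, so it is integration against a probability measure $\mu$. Thus $\Phi=\Phi_\mu$ on $\cS$.

Let $X$ be any gamble, and apply (D) to the pair $(X,0)$. Subtracting the same constant from $S$ and $T$, we may assume that $S$ is a sum of members of $\cZ$. Then
\[
\Phi(X)+\Phi_\mu(S)=\Phi(X+S)\geq\Phi(T)=\Phi_\mu(T)\geq\Phi_\mu(X)+\Phi_\mu(S)-\eps.
\]
So $\Phi(X)\geq\Phi_\mu(X)$. Applying (D) to $(0,X)$, and removing the constant from $T$ instead, gives the reverse inequality.

\subsection{Conditions (i)--(iii) Imply (D)}

We first record a consequence of (i):
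\begin{equation}\label{eq:range}
\text{for each $\eta>0$, the ranges of some two members of $\cS$ differ by a number in $(0,\eta)$.}
\end{equation}
To get it, take $\mu$ uniform on $\{\pm\infty\}$, any $f$ with $f(\infty)-f(-\infty)=\eta/2$, and $\eps=\eta/8$.

Now fix $X,Y,\mu,\eps$, and let $\eta=\eps/3$. Apply (i)--(iii) to $f=K_Y-K_X+2\eta$, with a tolerance smaller than each of the positive numbers
\[
\eta,\qquad\PP[X\geq\max X-\eta],\qquad\PP[Y\leq\min Y+\eta].
\]
For the resulting $S,T$, the gambles $X'=X+S$ and $Y'=Y+T$ satisfy
\[
K_{X'}\geq K_{Y'}+2\eta,\qquad\Phi_\mu(X')-\Phi_\mu(Y')\leq\eps.
\]
It suffices to find $W\in\cS$ satisfying (W1)--(W3) for $X',Y',\eta$, since Lemma~\ref{lem:cat} then gives (D) with $S+W^{(n)}$ and $T+W^{(n)}$. We take $W=W_0+W_++W_-$, with three terms from $\cS$ chosen as follows.

Let $W_0$ be the sum of the two gambles in \eqref{eq:range}. If $W$ is supported on a translate of $h\mathbb Z$, then so is each of its independent summands. The two ranges are then multiples of $h$, so $h<\eta$. This proves (W1).

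If $\cZ$ has no upper gap, choose $W_+\in\cZ$ with $\PP[0<\max W_+-W_+<\eta/2]>0$. Then $W$ satisfies \eqref{eq:fine}, and hence (W2).

If $\cZ$ has an upper gap, let $W_+=T$. By (ii) we can choose $u$ with
\[
p^+(T)<u<p^+(S)\,\PP[X\geq\max X-\eta].
\]
Let $d$ be the least number with $\PP[\max T-T\leq d]\geq u$. Then $d>0$, and
\[
\PP[0<\max T-T\leq d]>0,\qquad\PP[\max T-T<d]\leq u.
\]
The other summands of $W$ have atoms at their maxima, so $\PP[0<\max W-W\leq d]>0$. With $x=\max Y'\leq\max X'-2\eta$, we get
\[
\PP[Y'>x-d]\leq\PP[\max T-T<d]\leq u<p^+(S)\,\PP[X\geq\max X-\eta]\leq\PP[X'\geq x].
\]
This proves (W2).

The term $W_-$ is chosen by the same argument applied to $(-Y,-X,-T,-S)$ in place of $(X,Y,S,T)$, using (iii) in place of (ii). This proves (W3).

\subsection{Property (D) Implies Conditions (i)--(iii)}

Fix $f,\mu,\eps$. By Lemma~\ref{lem:muntz} there are finitely supported $X,Y$ with
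\[
f\leq K_Y-K_X\leq f+\eps/2,\qquad p^+(X)\leq\eps\,p^+(Y),\qquad p^-(Y)\leq\eps\,p^-(X).
\]
Choose $\eta\in(0,\eps/2)$ smaller than the distance between any two support points of $X$, and likewise of $Y$. Take it also smaller than the constant $\gamma$ of each gap that $\cZ$ has. Apply (D) with the measure $\frac13(\mu+\delta_\infty+\delta_{-\infty})$ and tolerance $\eta/3$. The function $g=K_{X+S}-K_{Y+T}$ is non-negative, and each of $\int g\,\dd\mu$, $g(\infty)$ and $g(-\infty)$ is at most $\eta$. Since $K_S-K_T=g+K_Y-K_X$, condition (i) holds.

Suppose that $\cZ$ has an upper gap. Then $X+S$ takes no value within $\eta$ of its maximum other than the maximum itself. By dominance and $g(\infty)\leq\eta$,
\[
p^+(Y)\,p^+(T)\leq\PP[X+S\geq\max(Y+T)]=p^+(X)\,p^+(S),
\]
which gives (ii). Similarly, if $\cZ$ has a lower gap, then
\[
p^-(X)\,p^-(S)\leq\PP[Y+T\leq\min(X+S)]=p^-(Y)\,p^-(T),
\]
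which gives (iii). This completes the proof of Theorem~\ref{thm:general}.\qed

\medskip

We can now justify the last remark of \S\ref{sec:main}. If $X$ and the members of $\cZ$ are finitely supported, then \S\ref{app:rep} uses \eqref{eq:add} only for finitely supported gambles. So $\Phi=\Phi_\mu$ on these gambles. Rounding an arbitrary gamble down and up to a fine grid, and using monotonicity, extends the equality to all gambles.

\section{Proofs of Theorem~\ref{thm:cone} and Proposition~\ref{prop:interval}}

Suppose that $\rho$ equals a constant $\rho_0$ on $\cZ$. Then $\E[X]$ and $\rho_0\max X+(1-\rho_0)\min X$ are distinct monotone additive statistics that agree on $\cZ$. By Lemma~\ref{lem:rigid}, $\cZ$ is not a test family.

Suppose now that $\rho(Z_1)\neq\rho(Z_2)$. By Lemma~\ref{lem:wiener}, $\Gamma$ is dense in $C(\Rb)$. In Theorem~\ref{thm:cone} and in Proposition~\ref{prop:interval}(a), the family contains non-constant gambles of arbitrarily small range. It therefore has no gaps, and Theorem~\ref{thm:general} shows that it is a test family.

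In Proposition~\ref{prop:interval}(b) the family has both gaps. If $\theta(Z_1)=\theta(Z_2)=\theta$, then $\theta>0$ and $p^+(S)=p^-(S)^\theta$ for all $S\in\cS$. Conditions (ii) and (iii) are then incompatible for $\eps<1$.

If $\theta(Z_1)\neq\theta(Z_2)$, the two vectors $(\log p^+(Z_j),\log p^-(Z_j))$ generate a lattice of full rank in $\R^2$. Such a lattice meets every translate of a quadrant, so some pair $S,T$ satisfies (ii) and (iii). Adding $tZ_j$ to $S$ and $t'Z_j$ to $T$, or a constant to either, does not change the ratios $p^\pm(S)/p^\pm(T)$. By Lemma~\ref{lem:wiener}, finitely many such additions achieve (i).\qed

\section{Proof of Theorem~\ref{thm:muntz}}

\emph{Sufficiency.} In the definitions of $\bk$, $\cE$ and $\cE_0$, retain the coordinate $\log p^+$ only if $\cZ$ has an upper gap, and $\log p^-$ only if it has a lower gap. Then $\bk$ is defined on all of $\cS$. By Lemma~\ref{lem:muntz}, the closure of the group $\{\bk(S)-\bk(T):S,T\in\cS\}$ contains $\cE_0$.

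Evaluation at $\infty$ and $-\infty$ identifies $\cE/\cE_0$ with $\R^2$. The image of the group contains the diagonal, the vector $(1,0)$, and a vector $(r,0)$ with $r$ irrational. So the image is dense, and hence the group is dense in $\cE$. Approximating $(f+\eps/2,M,-M)$ for large $M$ gives (i)--(iii).

\emph{Necessity.} If all members of $\mathcal F$ have rational range, then all ranges in $\cS$ lie in $\frac1m\mathbb Z$ for some $m$. This contradicts \eqref{eq:range}.

Suppose next that the sum converges. Put $\zeta_p=\sqrt{p/(1-p)}$, so that $\sum_p\zeta_p/(1+\zeta_p^2)<\infty$. The Blaschke product
\[
b(\zeta)=\prod_{p\in P:\,\zeta_p\leq1}\frac{\zeta-\zeta_p}{\zeta+\zeta_p}\ \prod_{p\in P:\,\zeta_p>1}\frac{\zeta_p-\zeta}{\zeta_p+\zeta}
\]
converges locally uniformly off $(-\infty,0]$ and is not identically zero. For $\Re\zeta\geq0$ and $\zeta\neq0$, we have $|b(\zeta)|\leq1$ and
\[
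|b'(\zeta)|\leq\sum_p\frac{2\zeta_p}{|\zeta|^2+\zeta_p^2}\leq C\max\{1,|\zeta|^{-2}\}.
\]
For a real polynomial $Q$, let $F(s)=Q(s)\ee^{-s^2}b(\ee^{s/2})$. This function is holomorphic for $|\Im s|<2\pi$, real on $\R$, and zero on $\lambda^{-1}(P)$. Both $F$ and $F'$ are $O(\ee^{-|s|})$ on the strip $|\Im s|\leq\pi$.

For real $s$, integrate $F'(w)/(1-\ee^{w-s})$ around the boundary of this strip. The residue theorem gives
\[
F'(s)=\int\lambda(s+a)\varphi(a)\,\dd a,\qquad\text{where }\varphi(a)=\frac1\pi\Im F'(-a+i\pi).
\]
Here $\int\varphi=0$, because $F$ vanishes at both ends of the strip. Let $\dd\nu(a)=a\varphi(a)\,\dd a$, a finite signed measure. Then
\[
\int K_a(B_{\lambda(s)})\,\dd\nu(a)=F(s),
\]
since the two sides have the same derivative by \eqref{eq:deriv}, and both vanish as $s\to-\infty$. So $\nu$ annihilates $K_{B_p}$ for every $p\in P$, and $\nu\neq0$ if $Q\neq0$.

The measure $\nu$ depends linearly on $Q$. We can therefore choose $Q\neq0$ so that $\nu$ also annihilates $1$ and the finitely many functions $K_Z$, $Z\in\mathcal F$. Then $\nu$ is a nonzero multiple of $\mu_1-\mu_2$ for distinct probability measures $\mu_1,\mu_2$. The statistics $\Phi_{\mu_1}$ and $\Phi_{\mu_2}$ agree on $\cZ$, and they are distinct by uniqueness of the mixing measure. By Lemma~\ref{lem:rigid}, $\cZ$ is not a test family.\qed

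\section{Proof of Proposition~\ref{prop:averse}}

Let $\cZ=\{tZ:t>0\}$. If $K_X>K_Y$ on $\Rb$, then Lemma~\ref{lem:cat} and \eqref{eq:fine} apply to $W=tZ$ for small $t$, and so $\Phi(X)\geq\Phi(Y)$.

The same conclusion holds if $K_X>K_Y$ only on $[-\infty,0]$. Indeed, in that case $K_X>K_Y+\eta$ on $[-\infty,\eta]$ for some $\eta>0$. The gamble $N=\eta(kB_{1/k}-1)$ has mean zero and satisfies $K_N\geq-\eta$. Also $K_N$ is increasing, and $K_N(\eta)\to\infty$ as $k\to\infty$. For large $k$ we thus have $K_{X+N}>K_Y$ on $\Rb$, and so $\Phi(X)\geq\Phi(X+N)\geq\Phi(Y)$.

It follows that $|\Phi(S)-\Phi(T)|\leq\sup_{[-\infty,0]}|K_S-K_T|$ for $S,T\in\cS$. As in \S\ref{app:rep}, there is a probability measure $\mu$ on $[-\infty,0]$ with $\Phi=\Phi_\mu$ on $\cS$.

The restrictions of the members of $\Gamma$ are dense in $C([-\infty,0])$. To see this, repeat the proof of Lemma~\ref{lem:wiener} for the single gamble $Z$ and a measure $\nu$ on $[-\infty,0]$. Equation \eqref{eq:mellin} becomes $m^-(i\tau)\hat\nu^-(\tau)=0$, and $m^-$ takes the place of $\Delta$, since $m^-(0)=\E[Z]-\min Z>0$.

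Given $X$ and $\eps>0$, we can therefore find $S,T\in\cS$ with $0<K_{X+S}-K_T<\eps$ on $[-\infty,0]$, where $S$ is a sum of members of $\cZ$. Then $\Phi(X+S)\geq\Phi(T)$, and as in \S\ref{app:rep} this gives $\Phi(X)\geq\Phi_\mu(X)-\eps$. Choosing instead $0<K_T-K_{X+S}<\eps$ gives $\Phi(X)\leq\Phi_\mu(X)+\eps$.\qed

\end{document}
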